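\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=0.25em,topsep=0.35em}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{axiom}{Axiom}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Impartial Selection with Bounded Loss in Every Realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A group of $n$ agents awards a prize to one of its members on the basis of their nominations, and nobody may influence her own chance of winning.
We show that, if each agent nominates at most one other, there is such a lottery that always awards the prize and, with probability one, awards it to an agent whose number of nominations is within an absolute constant of the maximum.
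The best published guarantee is of order $\sqrt n$, even in expectation.
With at most $k\geq2$ nominations each, the same construction loses at most $\log n/\log\frac{k}{k-1}+k^{O(1)}$.
For $k=2$ this is optimal up to an additive constant, so a bounded loss is possible exactly when there is a single nomination.
The rule is built from signed shares given by a trace formula, whose negative parts are removed by transfers.

\medskip
\noindent\textit{Keywords}: impartial selection, plurality, additive guarantees, lotteries, trace formula

\noindent\textit{JEL classification}: C65, D71, D82
\end{abstract}

\section{Introduction}

We consider a group whose members nominate one another for a prize.
A selection rule is \emph{impartial} if no agent's ballot affects her own chance of winning.
\citet{HM} show that, when everyone nominates one other agent, a deterministic impartial rule must sometimes select an agent whom nobody nominates or pass over an agent whom everybody else nominates.
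Some loss relative to plurality is therefore unavoidable, and \citet{CCP} measure it by the difference between the largest number of nominations and that of the winner.
With $n$ agents and single nominations, they give a lottery whose expected loss is $O(\sqrt n)$.
\citet{CFHK} attain the same order deterministically whenever ballots have bounded length.
The known lower bounds for such ballots are constants.
Must the loss grow with the size of the group at all?

We study this question for lotteries, but require the guarantee to hold in every realisation.
Consider a professional association that elects its member of the year and publishes the tallies.
A small expected loss does not justify an award to someone who turns out to be far behind.
The association would like to promise that every possible winner is close to the top.
The same requirement arises when a bonus is divided within a team, with shares in place of probabilities.
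It then says that the whole bonus is paid, and only to members with nearly the most nominations.

Our main result is that, with single nominations, this promise can be kept with a constant that does not depend on $n$ (Theorem~\ref{thm:one}).
The rule always awards the prize and does not depend on the names of the agents.
For ballots of length at most $k\geq2$, the same construction has a logarithmic loss (Theorem~\ref{thm:upper}).
A lower bound shows that its loss for $k=2$, namely $\log_2n+O(1)$, is optimal up to the additive constant (Theorem~\ref{thm:lower}).
The restriction to single nominations in the main result is thus necessary.

The construction has two steps.
We first perturb the tallies at random and use a trace formula to obtain shares that are impartial, sum to one, and vanish for agents far from the top.
Some of these shares are negative, but the total debt is small.
We then cover the debts by transfers from the leading agents.
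A transfer preserves impartiality if it depends on the ballot of neither party.
The difficulty is that a leader's own ballot may decide which of very many agents is in debt, and she cannot afford to pay them all.
We therefore have the leader fund the runner-up, whose payments may depend on the leader's ballot.

\subsection*{Related literature}

Impartiality was introduced by \citet{CMT} for the division of a dollar, and by \citet{HM} and \citet{AFPT} for selection.
\citet{FK} determine the best multiplicative guarantee in expectation for unrestricted ballots, \citet{BNV} approach the ratio one when the largest tally is large, and \citet{Mac} studies symmetric impartial lotteries.
\citet{TO} allow several winners and include a runner-up whose own vote keeps her from the top.
The first term of our signed shares follows the same idea.

The closest works are \citet{CCP} and \citet{CFHK}.
For deterministic rules, their additive guarantee coincides with ours.
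The latter paper shows that the loss is $n-1$ when ballots are unrestricted, using profiles indexed by ordered partitions.
This is the starting case of our lower bound.
Ordered partitions, and the pairing of them that we use, also describe the immediate-snapshot executions of distributed computing \citep{BG,SZ,AR}.

The identity behind the signed shares is an instance of the Hopf trace formula, and is closely related to the oriented form of Sperner's lemma.
Stabilising a maximiser by noise is standard \citep[e.g.,][]{KV}, and we bound the probability of near ties as in the isolation lemma of \citet{MVV}.
The counting argument in Lemma~\ref{lem:accuracy} resembles the analysis of the cup game of \citet{DS}.

\subsection*{Paper organisation}

Section~\ref{sec:prelim} gives the notation and the trace identity, and Section~\ref{sec:axioms} states the axioms.
Section~\ref{sec:signed} introduces the signed shares.
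Section~\ref{sec:main} turns them into a lottery and proves the main result.
Section~\ref{sec:lower} treats the lower bound, and Section~\ref{sec:conclusion} discusses what remains open.
The longer proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $N=\{1,\dots,n\}$ be the set of agents and let $1\leq k\leq n-1$.
A \emph{ballot} of agent $i$ is a set $x_i\subseteq N\setminus\{i\}$ with $|x_i|\leq k$, and a \emph{profile} is a vector $x=(x_i)_{i\in N}$ of ballots.
The \emph{tally} of $v$ is $d_v(x)=|\{i: v\in x_i\}|$.
We write $\Delta(x)=\max_v d_v(x)$ and call
\[
\delta_v(x)=\Delta(x)-d_v(x)
\]
the \emph{deficit} of $v$.
Changing one ballot changes each tally by at most $1$, and hence each deficit by at most $2$.
For $S\subseteq N$, the profile $x^{-S}$ is obtained by replacing the ballots of the members of $S$ with $\emptyset$.
We abbreviate $x^{-\{i\}}$ to $x^{-i}$.

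A \emph{rule} $F$ assigns to each profile $x$ numbers $F_i(x)\geq0$ with $\sum_iF_i(x)\leq1$.
Agent $i$ wins with probability $F_i(x)$, and with the remaining probability nobody wins.
The rule is \emph{deterministic} if it takes only the values $0$ and $1$.

\subsection{Closed sequences}

Let $\ell$ assign an agent $\ell(S)\in N$ to each nonempty coalition $S$.
We do not require that $\ell(S)\in S$.

\begin{definition}\label{def:closed}
Let $(u_1,\dots,u_m)$ be a sequence of distinct agents with $m\geq1$.
Put $S_j=\{u_1,\dots,u_j\}$ and $v_j=\ell(S_j)$.
The sequence is \emph{closed} if $(v_1,\dots,v_m)$ is a rearrangement of $(u_1,\dots,u_m)$.
Its \emph{sign} is then $(-1)^{m-1}$ times the sign of the permutation $u_j\mapsto v_j$.
\end{definition}

\begin{fact}\label{fact:trace}
For every $\ell$, the signs of all closed sequences sum to $1$.
\end{fact}

\begin{proof}
The Hopf trace formula states that, for a chain map of a finite simplicial complex to itself, the alternating sum of its traces on rational chains equals the alternating sum of its traces on rational homology \citep[\S22]{Mun}.
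We apply it to the simplex with vertex set $N$.
On oriented simplices, define
\[
\varphi[a_1,\dots,a_m]=\sum_{\tau}\sgn(\tau)\,
\bigl[\ell(\{a_{\tau(1)}\}),\ \ell(\{a_{\tau(1)},a_{\tau(2)}\}),\ \dots,\ \ell(\{a_{\tau(1)},\dots,a_{\tau(m)}\})\bigr],
\]
where $\tau$ ranges over the permutations of $\{1,\dots,m\}$ and a bracket with a repeated entry is zero.

In $\partial\varphi[a_1,\dots,a_m]$, the terms that omit entry $j<m$ cancel in pairs, by exchanging $\tau(j)$ and $\tau(j+1)$.
The terms that omit entry $m$ and have $\tau(m)=i$ sum to $(-1)^{i-1}\varphi[a_1,\dots,\widehat{a_i},\dots,a_m]$.
Hence $\partial\varphi=\varphi\partial$.
The simplex has homology only in degree zero, where $\varphi$ acts as the identity.
So the alternating sum of traces is $1$.
The trace on simplices with $m$ vertices is the sum of the signs of the permutations $u_j\mapsto v_j$ over the closed sequences of length $m$.
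\end{proof}

\section{Basic axioms and the square-root benchmark}\label{sec:axioms}

\begin{axiom}[Impartiality]
$F_i(x)=F_i(y)$ whenever $x$ and $y$ differ only in the ballot of $i$.
\end{axiom}

\begin{axiom}[Exactness]
$\sum_iF_i(x)=1$ for every profile $x$.
\end{axiom}

\begin{axiom}[$\alpha$-Accuracy]
For every $x$ and $i$, $F_i(x)>0$ implies $\delta_i(x)\leq\alpha$.
Moreover, $\sum_iF_i(x)<1$ implies $\Delta(x)\leq\alpha$.
\end{axiom}

The second part of Accuracy treats selecting nobody like selecting an agent with no nominations, as in \citet{CFHK}.
It is vacuous under Exactness.
Let $\alpha(n,k)$ be the least $\alpha$ for which some rule satisfies Impartiality and $\alpha$-Accuracy.
Our upper bounds are attained by exact rules, while our lower bound does not assume Exactness.

The benchmark is $\alpha(n,k)=O(\sqrt n)$ for fixed $k$ \citep[Theorem~1]{CFHK}.
A guarantee in expectation gives no bound on $\alpha(n,k)$, since it allows a small probability of a large deficit.
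That probability cannot simply be removed and the lottery rescaled, because the scaling factor would depend on the ballots of the remaining candidates.

\section{Signed shares}\label{sec:signed}

\subsection{Translating plurality into impartial shares}

Put $c=10^{15}k^{21}$.
We make no attempt to optimise this constant.
Let $\xi=(\xi_v)_{v\in N}$ be independent and uniform on $[0,c]$.
The \emph{score} of $v$ at $x$ is $s_v(x)=d_v(x)+\xi_v$, and the \emph{leader} is the agent with the highest score.
Almost surely no two scores tie at any profile, and we restrict attention to such $\xi$.

Given $x$ and $\xi$, let $\ell(S)$ be the leader at $x^{-S}$.
By a closed sequence at $x$ we mean one for this map.
Define
\begin{align*}
G_u(x)&=\mathbb E\,[\text{sum of the signs of the closed sequences at $x$ that start with $u$}],\\
p_u(x)&=\Pr[\text{$u$ is the leader at $x^{-u}$}],\\
R_u(x)&=\mathbb E\,[\text{number of closed sequences at $x$ of length at least $2$ that start with $u$}].
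\end{align*}
In a sequence that starts with $u$, every $S_j$ contains $u$.
So none of these quantities depends on $x_u$.
The sequence $(u)$ is closed exactly when $u$ leads at $x^{-u}$.
Together with Fact~\ref{fact:trace}, this gives
\begin{equation}\label{eq:G}
\sum_{u\in N}G_u(x)=1,\qquad |G_u(x)-p_u(x)|\leq R_u(x).
\end{equation}

\begin{example}
Let $n=2$, let the agents nominate each other, and let $\xi=(0.6,0.4)$.
Each agent leads when her own ballot is deleted, so $(1)$ and $(2)$ are closed, with sign $+1$.
Agent~1 leads when both ballots are deleted, so $(2,1)$ is closed, with sign $-1$.
The resulting shares are $(1,0)$. \hfill$\diamond$
\end{example}

\begin{example}\label{ex:negative}
Let $n=4$, $x=(\{2\},\{3\},\{4\},\emptyset)$ and $\xi=(0.8,0.6,0.4,0.2)$.
The closed sequences are $(2)$, $(3,1,2)$ and $(4,1,2,3)$, with signs $+1$, $+1$ and $-1$.
The resulting shares are $(0,1,1,-1)$. \hfill$\diamond$
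\end{example}

\subsection{Accuracy}

Let $L$ be the least positive integer with $kn(1-1/k)^L\leq1$.
Thus
\[
L=1\quad\text{if }k=1,\qquad
L=\left\lceil\frac{\log(kn)}{\log\frac{k}{k-1}}\right\rceil\quad\text{if }k\geq2 .
\]
A closed sequence may delete very many ballots.
However, no leader may recur along it, and this limits how far the highest score can fall.

\begin{lemma}\label{lem:accuracy}
Let $(u_1,\dots,u_m)$ be closed at $x$, and let $v_j$ be as in Definition~\ref{def:closed}.
\begin{enumerate}[label=(\roman*)]
\item For $j<m$, agent $u_{j+1}$ nominates $v_j$.
\item $\delta_{u_1}(x)\leq c+L+1$.
\end{enumerate}
In particular, $p_u(x)+R_u(x)>0$ implies $\delta_u(x)\leq c+L+1$.
\end{lemma}

\begin{proof}
(i) Deleting a ballot that does not contain the leader leaves her in the lead, whereas $v_{j+1}\neq v_j$.

(ii) Let $D_j$ be the highest score at $x^{-S_j}$, so that $D_1\geq\dots\geq D_m$.
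For real $t>D_m$, put
\[
M(t)=|\{j:D_j\geq t\}|<m,\qquad Z(t)=\sum_{i=0}^{\infty}M(t+i).
\]
At $x^{-S_{M(t)+1}}$ all scores are below $t$.
Hence each $v_j$ with $j\leq M(t)$ receives at least $\lfloor D_j-t\rfloor+1$ nominations from $u_2,\dots,u_{M(t)+1}$.
These $M(t)$ agents cast at most $kM(t)$ nominations, and the $v_j$ are distinct.
Therefore
\[
Z(t)=\sum_{j\leq M(t)}\bigl(\lfloor D_j-t\rfloor+1\bigr)\leq kM(t)<kn .
\]
It follows that $Z(t+1)=Z(t)-M(t)\leq(1-1/k)Z(t)$.
By the choice of $L$, the integer $Z(t+L)$ is zero, so $D_1<t+L$.
Letting $t$ decrease to $D_m$ gives $D_1\leq D_m+L$.

Since the sequence is closed, $u_1=v_j$ for some $j$.
Hence $d_{u_1}(x)+c\geq D_j\geq D_1-L\geq\Delta(x)-1-L$.
\end{proof}

This is the only step at which $n$ enters the loss.

\subsection{The size of the debts}

Closed sequences of length at least two require near ties, so they are rare.
We need this in a form that lets one agent's ballot vary with the agent who starts the sequence.

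\begin{lemma}\label{lem:rare}
Fix a profile $x$, an agent $b$ and a set $Q\subseteq N$ with $|Q|\leq k$.
For each $u\neq b$, let $y^u$ be a profile that agrees with $x$ outside the ballots of $u$ and $b$, and suppose that $u\notin y^u_b$ or $u\in Q$.
Then
\[
\sum_{u\neq b}R_u(y^u)\leq\frac18 .
\]
In particular, $R_u(x)\leq1/8$ for all $u$ and $x$.
\end{lemma}

The proof is in Appendix~\ref{app}.
The hypothesis prevents $b$ from nominating each $u$ in turn.
Without it, she could bring arbitrarily many agents into contention, one at a time.

\section{Rules with bounded loss}\label{sec:main}

\begin{theorem}\label{thm:one}
There is an absolute constant $\alpha$ such that, for $k=1$ and every $n\geq2$, some rule satisfies Impartiality, Exactness and $\alpha$-Accuracy.
\end{theorem}

Since $L=1$ when $k=1$, this is a special case of the following result.

\begin{theorem}\label{thm:upper}
For all $n$ and $k$, some rule satisfies Impartiality, Exactness and $(2c+L+11)$-Accuracy.
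In particular, for $k\geq2$,
\[
\alpha(n,k)\leq\frac{\log n}{\log\frac{k}{k-1}}+k^{O(1)} .
\]
\end{theorem}

Both results remain true if abstention is forbidden, since a rule can be restricted to a smaller domain.
The construction below also commutes with every renaming of the agents.

\subsection{Leading pairs}

The debts will be paid by the two agents with the highest scores.
We first give each pair a weight that neither of its members can influence.
For distinct $a$ and $b$, let
\[
w_{ab}(x)=\min_{y}\ \Pr[\text{$a$ is first and $b$ is second at $y$}],
\]
where $y$ ranges over the profiles that agree with $x^{-a}$ outside the ballot of $b$.
This number depends on neither $x_a$ nor $x_b$.
Taking $y=x^{-a}$ gives
\begin{equation}\label{eq:w}
\sum_{b\neq a}w_{ab}(x)\leq p_a(x).
\end{equation}
For a pair $e=\{a,b\}$, put $W_e=w_{ab}+w_{ba}$.
For an agent $u$, let $W^u_e(x)$ be the minimum of $W_e$ over the profiles that agree with $x$ outside the ballot of $u$.
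Then $W^u_e\leq W_e$, with equality if $u\in e$.
Taking these minima costs little weight.

\begin{lemma}\label{lem:pairs}
For every $x$ and $u$, we have $\sum_eW^u_e(x)\geq1/2$, where $e$ ranges over all pairs of agents.
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{Grants and payments}

Put $H=2c+L+7$.
Let $\chi_{ab}(x)=1$ if $\delta_a(x^{-\{a,b\}})\leq H$, and $\chi_{ab}(x)=0$ otherwise.
For distinct $a,b,u$, let
\[
\rho_{abu}(x)=\max\bigl\{R_u(y):\ y\text{ agrees with $x$ outside the ballots of $a,u$, and }(u\notin y_a\text{ or }u\in x_b)\bigr\}.
\]
The set is nonempty, since $y=x^{-a}$ is admissible.
There are two kinds of transfer.
\begin{itemize}
\item Agent $a$ gives $b$ the \emph{grant} $g_{ab}=\frac12\chi_{ba}\,w_{ab}$.
\item On behalf of the pair $\{a,b\}$, agent $a$ makes the \emph{payment} $h_{abu}=2\,W^u_{\{a,b\}}\,\rho_{abu}$ to $u$.
\end{itemize}
A payment may depend on the ballot of the partner $b$.
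This is what allows $a$ to cover the debts of the nominees of $b$.

Our rule adds these transfers to the signed shares:
\begin{equation}\label{eq:F}
F_u=G_u+\sum_{b}(g_{bu}-g_{ub})+\sum_{a,b}h_{abu}-\sum_{b,v}h_{ubv},
\end{equation}
where the indices within each term are distinct.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each transfer is added to one share and subtracted from another, so $\sum_uF_u=1$ by \eqref{eq:G}.
No transfer depends on the ballot of its payer or its recipient, so $F_u$ does not depend on $x_u$.
It remains to show that $F$ is nonnegative and accurate.
Fix $x$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Funds.}
Put $\beta_a=\sum_{b\neq a}\chi_{ab}W_{\{a,b\}}$.
By \eqref{eq:w},
\[
p_a+\sum_b(g_{ba}-g_{ab})\ \geq\ \frac12\sum_b\bigl(w_{ab}+\chi_{ab}w_{ba}\bigr)\ \geq\ \frac{\beta_a}{2}.
\]

\item \emph{Payments made.}
We first show that $h_{abu}>0$ implies $\chi_{ab}=1$.
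Write $x'=x^{-\{a,b\}}$.
Since $\rho_{abu}>0$, we have $R_u(y)>0$ for a profile $y$ that differs from $x'$ in at most three ballots.
Lemma~\ref{lem:accuracy} gives $\delta_u(x')\leq c+L+7$.
Since $W_{\{a,b\}}>0$, and $x'$ is admissible in the definitions of $w_{ab}$ and $w_{ba}$, agent $a$ outscores $u$ at $x'$ with positive probability.
Hence $\delta_a(x')\leq\delta_u(x')+c\leq H$.

Next, apply Lemma~\ref{lem:rare} with $a$ as the distinguished agent and $Q=x_b$.
For $u\notin\{a,b\}$ take a profile attaining $\rho_{abu}$, and for $u=b$ take $x^{-a}$.
This gives $\sum_u\rho_{abu}\leq1/8$.
Therefore
\[
\sum_{b,u}h_{abu}\ \leq\ 2\sum_b\chi_{ab}W_{\{a,b\}}\sum_u\rho_{abu}\ \leq\ \frac{\beta_a}{4}.
\]

\item \emph{Payments received.}
Let $u\notin\{a,b\}$.
If $u\notin x_a$, then $y=x$ is admissible for $\rho_{abu}$.
If $u\in x_a$, then it is admissible for $\rho_{bau}$.
In either case, $h_{abu}+h_{bau}\geq2\,W^u_{\{a,b\}}R_u$.

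\item \emph{Nonnegativity.}
Combining (a)--(c) with \eqref{eq:G} and \eqref{eq:F},
\[
F_u\ \geq\ \frac{\beta_u}{4}-R_u+2R_u\sum_{e\not\ni u}W^u_e .
\]
If $R_u=0$, this is nonnegative.
Otherwise Lemma~\ref{lem:accuracy} gives $\delta_u(x^{-\{u,b\}})\leq c+L+5\leq H$ for every $b$.
Thus $\beta_u=\sum_{e\ni u}W^u_e$.
Since $R_u\leq1/8$, Lemma~\ref{lem:pairs} yields
\[
F_u\ \geq\ R_u\Bigl(2\sum_eW^u_e-1\Bigr)\ \geq\ 0 .
\]

\item \emph{Accuracy.}
If $F_u>0$, then $p_u+R_u>0$, or $u$ receives a positive payment, or $u$ receives a positive grant.
By Lemma~\ref{lem:accuracy}, $\delta_u(x)\leq c+L+1$ in the first case and $\delta_u(x)\leq c+L+5$ in the second.
In the third, $\chi_{ub}=1$ for some $b$, so $\delta_u(x)\leq H+4=2c+L+11$. \qedhere
\end{enumerate}
\end{proof}

\section{Several nominations}\label{sec:lower}

We now show that the logarithmic term in Theorem~\ref{thm:upper} is needed for every $k\geq2$.

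\begin{definition}
A \emph{certificate} is an integer-valued function $\mu$ on profiles such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_x\mu(x)=1$;
\item for every agent $i$ and all ballots of the others in which $i$ is nominated, the sum of $\mu$ over the ballots of $i$ is zero.
\end{enumerate}
Its \emph{height} is the minimum of $\Delta(x)$ over the profiles with $\mu(x)\neq0$.
\end{definition}

\begin{lemma}\label{lem:cert}
Let $k\geq2$.
There is a certificate of height $k$ on $k+1$ agents.
If there is a certificate of height at least $T$ on $q\geq k+1$ agents, there is one of height at least $T+\lfloor k/2\rfloor$ on $2q$ agents.
\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{theorem}\label{thm:lower}
For $2\leq k\leq n-1$,
\[
\alpha(n,k)\ \geq\ k+\left\lfloor\frac k2\right\rfloor\left\lfloor\log_2\frac{n}{k+1}\right\rfloor .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cert} gives a certificate $\mu$ of at least this height on at most $n$ agents.
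Adding agents who abstain and are never nominated extends it to $N$.
Let $F$ be impartial, and put $f(x)=\sum_{i:\,d_i(x)>0}F_i(x)$.
Neither $d_i(x)$ nor $F_i(x)$ depends on $x_i$, so property (ii) gives $\sum_x\mu(x)f(x)=0$.
By property (i), $f(x)<1$ for some $x$ with $\mu(x)\neq0$.
At this profile, with positive probability, $F$ selects nobody or selects an agent with deficit $\Delta(x)$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the following.

\begin{corollary}
For fixed $k$, the loss $\alpha(n,k)$ is bounded in $n$ if and only if $k=1$.
Moreover, $\alpha(n,2)=\log_2n+O(1)$.
Both statements remain true if Exactness is required.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

With single nominations, impartiality costs only a bounded number of votes, however large the group is and however the lottery turns out.
With two nominations, each doubling of the group costs one more vote, up to a bounded total error.
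Table~\ref{tab} compares these results with the benchmark.

\begin{table}[ht]
\centering
\caption{The least loss that an impartial rule can guarantee with probability one.}\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
Ballot length & \citet{CFHK} & This paper\\
\midrule
$k=1$ & $O(\sqrt n)$ & $O(1)$\\
$k=2$ & $O(\sqrt n)$ & $\log_2n+O(1)$\\
fixed $k\geq3$ & $O(\sqrt n)$ & $\Theta(\log n)$\\
\bottomrule
\end{tabular}
\end{table}

Our rules are lotteries, whereas those of \citet{CFHK} are deterministic.
We do not settle whether a deterministic rule can have bounded loss with single nominations.
An impartial lottery need not be a mixture of deterministic impartial rules \citep{NP}, so Theorem~\ref{thm:one} does not provide one.
It does limit the possible proofs of a negative answer.
\citet{HM} and \citet{CFHK} obtain their impossibilities by passing to a symmetric lottery and deriving a contradiction from the linear constraints on its probabilities.
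For a sufficiently large constant loss, our rule satisfies all these constraints.

Two quantitative questions also remain.
The constant in Theorem~\ref{thm:one} is very large, and we do not know its best value.
For $k\geq3$, the coefficients of $\log n$ in Theorems~\ref{thm:upper} and~\ref{thm:lower} differ.

\appendix
\section{Proofs}\label{app}

\subsection*{Proof of Lemma~\ref{lem:rare}}

The ballot $x_b$ plays no role in the statement, and $R_u$ does not depend on the ballot of $u$.
So assume that $x_b=\emptyset$ and that $y^u_u=\emptyset$ for every $u\neq b$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Patterns.}
A \emph{pattern} of size $m\geq2$ is a triple $(u,S,\pi)$ such that $u\neq b$, $u\in S\subseteq N$, $|S|=m$, and $\pi$ is a permutation of $S$ with $\pi(a)\in y^u_a$ for all $a\in S\setminus\{u\}$.
Consider a closed sequence $(u_1,\dots,u_m)$ at $y^u$ with $u_1=u$.
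By Lemma~\ref{lem:accuracy}(i), it defines a pattern through
\[
S=S_m,\qquad \pi(u_{j+1})=v_j\ \ (j<m),\qquad \pi(u_1)=v_m .
\]
We then say that this pattern \emph{occurs}.
The pattern and $\xi$ determine the sequence, because $u_{j+1}=\pi^{-1}(\ell(S_j))$.
Hence $\sum_{u\neq b}R_u(y^u)$ is the sum, over all patterns, of the probability that the pattern occurs.

\item \emph{Free agents.}
For each pattern we fix $r\geq m/5$ disjoint pairs in $S$, and call one member of each pair \emph{free}.
This choice does not depend on $\xi$.

If $m\geq3$, consider the arcs $a\to\pi(a)$ with $a\neq u$ and $\pi(a)\neq u$.
There are at least $m-2$ of them, none is a loop, and each shares an endpoint with at most two others.
Choose $r=\lceil(m-2)/3\rceil$ disjoint arcs, and let their heads be free.

If $S=\{u,a\}$, then $\pi(a)=u$, and $S$ is the only pair.
Let $a$ be free if $a\in\{b\}\cup y^u_b$.
Otherwise let $u$ be free, and call the pattern \emph{exceptional}.

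Let $K$ be the set of members of $S$ that are not free.
Thus $u\in K$ unless the pattern is exceptional.

\item \emph{The probability of a pattern.}
For $v\in S$, let $\lambda_v$ be the number of nominations that $v$ receives from $S$ at $y^u$.
These numbers are determined by the pattern and sum to at most $km$.
Suppose that the pattern occurs, and let $D$ be the highest score at $(y^u)^{-S}$.
Every $v\in S$ leads at some $(y^u)^{-S_j}$, so $D\leq s_v(y^u)\leq D+\lambda_v$.
Hence, for each of the $r$ pairs $\{a,t\}$ with $t$ free,
\begin{equation}\label{eq:near}
-\lambda_a\ \leq\ s_t(y^u)-s_a(y^u)\ \leq\ \lambda_t .
\end{equation}

Now let $a\in K\setminus y^u_b$, and choose $j$ such that $a$ leads at $(y^u)^{-S_j}$.
Her score there is at most $s_a(x)$.
The score there of any agent outside $\bigcup_{i\in S}x_i$ is at least that agent's score at $x$.
So at most $km$ agents outscore $a$ at $x$.
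In particular, the following event $E$ holds: every $a\in K\setminus y^u_b$ is outscored at $x$ by at most $km$ agents of $N$ that are not free.

The event $E$ does not depend on the noise of the free agents.
Conditional on the remaining noise, the $r$ conditions \eqref{eq:near} are independent.
By the inequality of arithmetic and geometric means, they all hold with probability at most
\[
\prod_{\{a,t\}}\frac{\lambda_a+\lambda_t}{c}\ \leq\ \Bigl(\frac{km}{rc}\Bigr)^{r}\ \leq\ \Bigl(\frac{5k}{c}\Bigr)^{m/5}.
\]
Let $U_m$ be the random set of the $\min\{2km,n\}$ agents with the highest scores at $x$.
Since $km+r<2km$, the event $E$ implies $K\subseteq U_m\cup y^u_b$.
Therefore
\begin{equation}\label{eq:pattern}
\Pr[(u,S,\pi)\text{ occurs}]\ \leq\ (5k/c)^{m/5}\,\Pr[K\subseteq U_m\cup y^u_b].
\end{equation}

\item \emph{Counting.}
Fix $\xi$, and count the patterns of size $m$ with $K\subseteq U_m\cup y^u_b$.
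We use the standard bound that, for $\theta\geq1$, a set of size at most $\theta m$ has at most $(\mathrm e\theta)^m$ subsets of size at most $m$.

Suppose that the pattern is not exceptional.
Then $u\in U_m\cup y^u_b$, so $u\in U_m\cup Q$ by hypothesis.
This leaves at most $3km\leq(3k)^m$ choices for $u$, and $u$ determines $y^u$.
There are then at most $(3\mathrm ek)^m$ choices for $K$.
The free agents lie in $\{b\}\cup y^u_b\cup\bigcup_{a\in K}y^u_a$, a set of size at most $2km$, which gives at most $(2\mathrm ek)^m$ choices.
Finally, there are at most $k^m$ choices for $\pi$.

In an exceptional pattern, $a\in U_2$ and $u\in y^u_a=x_a$, so there are at most $4k^2$ such patterns.
Since $18\mathrm e^2<134$, the total for size $m$ is at most $(140k^4)^m$.

\item \emph{Conclusion.}
By the choice of $c$, we have $140k^4(5k/c)^{1/5}<1/4$.
Summing \eqref{eq:pattern} over all patterns gives
\[
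\sum_{u\neq b}R_u(y^u)\ \leq\ \sum_{m\geq2}4^{-m}=\frac1{12}<\frac18 .
\]
For the last assertion of the lemma, take any $b\neq u$, $Q=\{u\}$, $y^u=x$, and $y^v=x^{-b}$ for the other agents $v$. \qed
\end{enumerate}

\subsection*{Proof of Lemma~\ref{lem:pairs}}

Since $W^u_e$ does not depend on $x_u$, assume that $x_u=\emptyset$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{A sufficient event for each pair.}
Fix $e=\{a,b\}$.
If $u\notin e$, let $z$ be a ballot of $u$ that attains $W^u_e(x)$, and let $x'$ be $x^{-e}$ with this ballot inserted.
If $u\in e$, put $z=\emptyset$ and $x'=x^{-e}$.
In both cases $W^u_e(x)=w_{ab}(x')+w_{ba}(x')$.
Let $z^b$ be a ballot of $b$ that attains $w_{ab}(x')$, and let $z^a$ be a ballot of $a$ that attains $w_{ba}(x')$.
Put $T_e=(z\cup z^a\cup z^b)\setminus e$, so that $|T_e|\leq3k$.

Let $E_e$ be the event that, at $x^{-e}$, agents $a$ and $b$ are the top two and both exceed the score of every member of $T_e$ by more than $2$.
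Suppose that $E_e$ holds and that $a$ outscores $b$ at $x'$.
Inserting $z^b$ into $x'$ does not raise the score of $b$.
Outside $e$, the ballots $z$ and $z^b$ raise only the scores in $T_e$, each by at most $2$.
So $a$ is then first and $b$ second.
The case in which $b$ outscores $a$ at $x'$ is symmetric.
Hence $\Pr[E_e]\leq W^u_e(x)$.

\item \emph{One of these events usually holds.}
Let $e$ now be the random pair of the top two agents at $x$.
Passing to $x^{-e}$ raises no score.
It lowers the score of a member of $e$ only if the other member nominates her, and then by exactly $1$.
So $E_e$ holds unless one of the following occurs:
\begin{enumerate}[label=(\roman*)]
\item $e=\{a,b\}$ with $b\in x_a$, and $s_b(x)$ exceeds the third highest score by at most $1$;
\item some $t\in T_e$ has a score at most $3$ below the second highest at $x$.
\end{enumerate}
If $n=2$, neither occurs.

For fixed $a$ and $b\in x_a$, case (i) requires that $a$ be first in $N\setminus\{b\}$, which does not depend on $\xi_b$.
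It also requires that $\xi_b$ lie in an interval of length $1$ determined by the remaining noise.
Its probability is therefore at most $\Pr[a\text{ is in the top two}]/c$.
Summing over $a$ and $b\in x_a$ gives at most $2k/c$.

For fixed $e$ and $t\in T_e$, case (ii) requires that $e$ be the top two of $N\setminus\{t\}$, and that $\xi_t$ lie in an interval of length $3$ determined by the remaining noise.
Its probability is at most $3\Pr[e\text{ lies in the top three}]/c$.
The top three contain three pairs, so summing over $e$ and $t$ gives at most $27k/c$.

Thus $\sum_eW^u_e(x)\geq\sum_e\Pr[E_e]\geq1-29k/c\geq1/2$. \qed
\end{enumerate}

\subsection*{Proof of Lemma~\ref{lem:cert}}

In this proof, $N$ denotes the set of agents on which the certificate is being built.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Ordered partitions.}
For an ordered partition $P$ of $N$ into $r$ nonempty blocks, put $\epsilon(P)=(-1)^{|N|-r}$.
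The \emph{view} $V_j(P)$ is the union of the block of $j$ and all earlier blocks.
Call $i$ \emph{hidden} in $P$ if $\{i\}$ is the last block.
Equivalently, $i$ belongs to the view of no other agent.

Fix $i$.
The partitions in which $i$ is not hidden can be paired as follows.
If $i$ is alone in her block, merge that block with the next one.
Otherwise, split $i$ off into a block placed just before her own.
Paired partitions have opposite signs and give the same view to every $j\neq i$.
The partitions in which $i$ is hidden correspond to the ordered partitions of $N\setminus\{i\}$, with the same signs.
By induction, $\sum_P\epsilon(P)=1$.

\item \emph{The first certificate.}
Let $|N|=k+1$.
Give the weight $\epsilon(P)$ to the profile in which each $j$ nominates $V_j(P)\setminus\{j\}$.
The weights sum to $1$.
A nominated agent is not hidden, so the pairing in (a) gives property (ii).
A member of the first block receives $k$ nominations.

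\item \emph{Doubling.}
Let $N=A\cup B$, where $A$ and $B$ are disjoint and have $q$ members each.
The product $\mu$ of two copies of the given certificate is a certificate on $N$.
If $\mu(x)\neq0$, each half contains an agent with at least $T$ nominations from that half.

A \emph{run} is a triple $(x,P,P')$ consisting of a profile and two ordered partitions.
Its weight is $\mu(x)\epsilon(P)\epsilon(P')$.
Call $j$ \emph{late} if $|N\setminus V_j(P)|\leq k-2$.
A late agent $j$ makes one \emph{proposal} for each of the two nonempty sets $C=V_j(P)\cap A$ and $C=V_j(P)\cap B$.
The proposal for $C$ is the agent $v$ that maximises
\begin{equation}\label{eq:count}
|\{i\in C:\ v\in x_i\cup\{i\}\}|,
\end{equation}
with ties broken by index.

The run produces a profile $z$.
If $j$ is not late, then $z_j=x_j$.
If $j$ is late, then $z_j$ consists of all proposals made by late agents in $V_j(P')$, with $j$ removed from the resulting set.

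These ballots have length at most $k$.
Indeed, the views of the late agents in $P$ form a chain.
Suppose that the smallest of them omits $r_A$ members of $A$ and $r_B$ members of $B$.
Then there are at most $(r_A+1)+(r_B+1)\leq k$ distinct sets $C$.

Let $\mu'(z)$ be the total weight of the runs that produce $z$.
By (a), $\sum_z\mu'(z)=1$.

\item \emph{Property (ii).}
Fix $i$ and ballots $(z_j)_{j\neq i}$ in which $i$ is nominated.
We show that the runs producing these ballots have total weight zero.

The runs in which $i$ is not hidden in $P'$ cancel by pairing $P'$.
The runs in which $i$ is hidden in $P'$ but not in $P$ cancel by pairing $P$, since no other agent then uses the view or the proposals of $i$.

Suppose that $i$ is hidden in both partitions.
Then $(z_j)_{j\neq i}$ does not depend on $x_i$.
A proposal for $C$ is a member of $C$ or a nominee of a member of $C$, and $i$ belongs to none of the sets $C$ used by the others.
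Hence $i$ is nominated at $x$.
These runs cancel when we sum over $x_i$, by property (ii) for $\mu$.

\item \emph{Height.}
Consider a run with $\mu(x)\neq0$, and let $\Lambda$ be its set of late agents.
We have $|\Lambda|\geq k-1$.
This is clear if everyone is late.
Otherwise, the largest view of an agent who is not late omits at least $k-1$ agents, and all of them are late.
By symmetry, assume that $|\Lambda\cap B|\geq\lceil(k-1)/2\rceil=\lfloor k/2\rfloor$.

Choose $j\in\Lambda$ in the earliest block of $P'$ that meets $\Lambda$, and let $v$ be her proposal for $C=V_j(P)\cap A$.
Every late agent other than $v$ nominates $v$ at $z$.
Some member of $A$ has at least $T$ nominations from $A$, so the count \eqref{eq:count} for $v$ is at least $T+1-|A\setminus C|$.
Every agent in that count, other than $v$, nominates $v$ at $z$, whether or not she is late.
The members of $A\setminus C$ and of $\Lambda\cap B$ are late and are not in that count.
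Allowing for $v$ herself,
\[
d_v(z)\ \geq\ \bigl(T+1-|A\setminus C|\bigr)+|A\setminus C|+|\Lambda\cap B|-1\ \geq\ T+\lfloor k/2\rfloor .
\]
Hence $\mu'$ is a certificate of the required height. \qed
\end{enumerate}

\end{document}
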